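\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The exact threshold for the stability of consensus \\ in the one-dimensional Axelrod model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Axelrod model, each individual has $F$ cultural features with $q$ possible states, and neighbors imitate each other at a rate equal to the fraction of features they share. We determine, for all $F,q\ge3$, whether consensus is stable on the integers. The population starts from blocks of $\ell$ identical individuals, each feature changing with probability $\rho$ from one block to the next. Let
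$\theta(q)=\frac{2}{\pi^2}\arccos^2\big(\frac{q-2}{q\sqrt2}\big)-\frac18$.
If $F\theta(q)>1/2$, the model clusters for all small $\rho$ and all $\ell$. If $F\theta(q)<1/2$, it fixates in a fragmented configuration for every $\rho>0$ and all large $\ell$. Equality never occurs. The critical curve has asymptotic slope $F/q=\pi/4$, whereas mean-field theory predicts the line $F=q$.
\end{abstract}

\section{Introduction}

If people become more alike when they interact, why do cultural differences persist? Axelrod \cite{A} addressed this question with a stochastic model that combines two mechanisms. Social influence makes neighbors copy each other, as in the voter model. Homophily makes them interact less when they have less in common, and not at all when they have nothing in common. On the integers, the first mechanism alone leads to consensus, and the basic problem is to decide when the second one can prevent it.

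The state of the model is a function $\eta:\Z\to(\Z/q\Z)^F$, where $\eta(x,i)$ is the state of the $i$th feature of individual $x$. When two neighbors $x$ and $y$ disagree on exactly $j$ features, $x$ copies each of these features from $y$ at rate $r(j)/2$, where
$$ r(j)=\frac1j-\frac1F. $$
The model \emph{clusters} if $P(\eta_t(x)=\eta_t(y))\to1$ for all $x,y$. It \emph{fixates} if, almost surely, each individual changes culture only finitely many times.

Vilone, Vespignani and Castellano \cite{VVC} predicted from a mean-field approximation and simulations that, starting from independent uniform cultures, the model clusters when $F>q$ and remains fragmented when $F<q$. Lanchier \cite{L} proved clustering for $F=q=2$, and Lanchier and Schweinsberg \cite{LSch} proved it for $q=2$ and all $F$, by a parity argument that is specific to two states. In the other direction, Lanchier and Scarlatos \cite{LSca} proved fixation for $F\le cq$ with $c\approx0.567$, and for $F=2$, $q=3$; see also \cite{LM}. None of these works gives consensus for $q\ge3$ or identifies the critical curve.

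The location of the transition depends on the initial distribution \cite{VVC}. In this paper we ask when consensus is \emph{stable}: does a population in which disagreements are rare, and mostly concern a single feature, reach consensus? The mean-field analysis of \cite{VVC} places this threshold at $F=q$ as well.

To make the question precise, let $\rho\in(0,1)$ and $\ell\ge1$, and define the initial distribution $\pi(\rho,\ell)$ as follows. The integers are divided into blocks of $\ell$ individuals who share a culture. From one block to the next, each feature independently keeps its state with probability $1-\rho$, and otherwise moves to a uniformly chosen different state. The culture at the origin is uniform. For $\rho=1-1/q$ the blocks have independent uniform cultures. Finally, set
$$ \theta(q)=\frac{2}{\pi^2}\,\arccos^2\Big(\frac{q-2}{q\sqrt2}\Big)-\frac18. $$

\begin{theor}\label{thm}
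Let $F\ge3$ and $q\ge3$, and start the Axelrod model on $\Z$ from $\pi(\rho,\ell)$.
\begin{enumerate}
\item[(a)] If $F\theta(q)>1/2$, there is $\rho_0>0$ such that the model clusters for all $\rho\le\rho_0$ and all $\ell\ge1$. Moreover,
$P(\eta_t(x)\ne\eta_t(y))\le C\,|x-y|\,t^{-1/2}$ with $C=C(F,q,\rho,\ell)$.
\item[(b)] If $F\theta(q)<1/2$, then for every $\rho>0$ there is $\ell_0$ such that, for all $\ell\ge\ell_0$, the model fixates and does not cluster.
\end{enumerate}
\end{theor}

The two cases are exhaustive. Indeed, let $\phi$ be the angle in the definition of $\theta$. If $F\theta(q)=1/2$, then $\phi/\pi$ and $e^{i\phi}$ are both algebraic, so $\phi/\pi$ is rational by the Gelfond--Schneider theorem. The rational number $2\cos2\phi=2(1-2/q)^2-2$ would then be an integer, which is false for $q\ge3$.

The derivative of $\theta$ with respect to $1/q$ is $4\sqrt2\,\phi/(\pi^2\sin\phi)$, which increases from $2/\pi$. The critical number of features therefore satisfies
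$$ \frac1{2\theta(q)}<\frac{\pi q}{4}\qquad\hbox{and}\qquad\frac1{2\theta(q)}\sim\frac{\pi q}4\quad\hbox{as }q\to\infty. $$
For $q=3,4,5,10$ it is approximately $2.13$, $2.92$, $3.70$, $7.64$. Thus consensus is stable whenever $F\ge q$, and also for many pairs with $F<q$, the first being $F=3$, $q=4$. We stress that the theorem does not settle the conjecture for the uniform distribution $\pi(1-1/q,1)$, since (a) requires $\rho$ to be small and (b) requires $\ell$ to be large.

The criterion compares two rates of decay. Mobile disagreements have density of order $t^{-1/2}$. An isolated edge on which all the features disagree survives their impacts until time $t$ with probability about $t^{-F\theta(q)}$. Here $\theta(q)$ is the persistence exponent of Derrida, Hakim and Pasquier \cite{DHP} at parameter $q/(q-1)$, in the form proved by FitzGerald, Tribe and Zaboronski \cite{FTZ}. A link between frozen interfaces and this exponent was observed heuristically for the constrained voter model by Vazquez, Krapivsky and Redner \cite{VKR}.

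The difficulty is that frozen edges are not isolated: they shield each other, they break in avalanches, and new ones appear at all times. For part (a), we use a renormalization scheme in which groups of frozen edges of any size are eroded at the rate given by $\theta$. For part (b), we use a renewal property of the surviving frozen edges to exclude a regime in which frozen and mobile edges vanish at the same rate.

\section{Systems of annihilating and coalescing random walks}

In this section, we recall the particle representation of \cite{LSch,LSca} and prove four estimates that hold whatever the frozen edges do.

Identify the edge $(u,u+1)$ with the \emph{site} $u$, and give it the \emph{charge} $\eta_t(u+1,i)-\eta_t(u,i)$ at \emph{level} $i$. Put a particle wherever the charge is nonzero, and let $\xi_t$ be the configuration of particles. Each particle at a site with $j$ particles jumps at rate $r(j)$ to a uniformly chosen neighboring site. If it lands on a particle of its level, there is a \emph{collision}: the two charges add up, and the particles annihilate if the sum is zero and coalesce otherwise.

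Under $\pi(\rho,\ell)$, each level of each site of $\ell\Z$ is occupied independently with probability $\rho$. Given the history of $\xi$, the charges remain independent and uniform on the nonzero residues, because the sum of two such variables, conditioned to be nonzero, has the same law. Hence $\xi$ is a Markov process in which each collision is an annihilation with probability $1/(q-1)$, and we may attach fresh charges to the particles at any time.

A site with $F$ particles is a \emph{blockade}. Its particles are \emph{frozen}, and all other particles are \emph{active}. A collision on a blockade is a \emph{hit}, and the blockade \emph{breaks} if the hit is an annihilation. We divide all rates by $r(1)$. A particle alone at its site then jumps at rate one, and every active particle jumps at a rate in $[\kappa,1]$, where $\kappa=(F-1)^{-2}$.

A particle produced by a coalescence descends from both particles involved, and a \emph{path} of a particle is any of its ancestral trajectories. A \emph{tracer} at level $i$ moves with the particle of level $i$ at its site if there is one, and otherwise performs a symmetric walk at rate one. Tracers of the same level coalesce when they meet, and no particle can cross a tracer of its level.

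\begin{defin}
An open system on a finite interval $J$ is a system in which particles follow the above rules, are removed when they leave $J$, and arrive at each level of the two end sites at arbitrary predictable rates bounded by one.
\end{defin}

The restriction of $\xi$, or of an open system, to a smaller interval is an open system. All estimates below are uniform over the open systems and initial configurations considered. Constants may depend on $F$ and $q$, and integer parts are omitted.

\begin{lemma}\label{product}
Let $J_1,\dots,J_n$ be disjoint nonadjacent intervals, and let $g_k\ge0$ be a function of the configuration in $J_k$. For $\xi$, or for an open system containing these intervals, started from a fixed configuration,
$$ E\prod_k g_k(\xi_t)\le\prod_k\sup E\,g_k(\xi_t), $$
where the $k$th supremum is over open systems on $J_k$ with the same initial configuration in $J_k$.
\end{lemma}
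\begin{proof}
Let $\mathcal L$ be the generator on $J_k$ without arrivals, and $\mathcal A_a$ the generator of arrivals at rate one at a given end and level $a$. Solve the finite system of differential equations
$\partial_sv+\mathcal Lv+\sum_a(\mathcal A_av)^+=0$ with $v(t,\cdot)=g_k$.
Then $v(s,\xi_s)$ is a supermartingale in every open system, and a martingale when the arrival rates are $\ind\{\mathcal A_av>0\}$. Hence $v\ge0$ and $v(0,\cdot)$ is the supremum. The $n$ supermartingales obtained in this way never jump together, so their product is a supermartingale.
\end{proof}

The \emph{$L$-core} of $J$ is the set of sites at distance more than $L$ from the complement of $J$. The particles present at time zero are \emph{residents}, and so are the descendants of residents. Any other particle is \emph{admitted} as a resident when it jumps into the core. If $N(J)$ is the initial number of particles and $H$ the number of admissions by time $t$, then
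\begin{equation}\label{count}
\#\{\hbox{particles in the core at time }t\}+\#\{\hbox{collisions in the core by time }t\}\le N(J)+H.
\end{equation}

\begin{lemma}\label{moments}
In an open system on $J$, let $H$ be the number of admissions by time $TL^2$. Let $V$ be the number of particles at time $TL^2$ having a path that starts at time zero and is never frozen. For all $\lambda>1$ and $T>0$,
$$ E\lambda^H\le C(\lambda,T)\qquad\hbox{and}\qquad E\lambda^V\le C(\lambda,T,|J|/L). $$
\end{lemma}
\begin{proof}
By H\"older's inequality, it suffices to treat one level and, for $H$, one end of $J$. Measure positions by the distance $y$ to the core. Whenever a nonresident that is not yet \emph{enrolled} reaches $y=L/2$, enroll all the nonresidents with $y\le3L/4$. Let $y_1<\dots<y_n$ be the positions of the enrolled nonresidents, and set
$$ M_t=\lambda^{H_t+\ind\{n\ge1\}}\prod_{k<n}\big(1+(\lambda-1)(1-y_k/y_{k+1})\big). $$
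The product is concave in each $y_k$, deleting a point does not increase it, and its first factor equals $\lambda$ when $y_1=0$. Thus $M$ is a supermartingale between enrollments. An enrollment multiplies it by at most $c=\lambda^3e^\lambda$. If $R$ is the number of enrollments, it follows that $E(\lambda^Hc^{-R})\le1$.

Let $y$ be the smallest position of a nonresident that is not enrolled. The process $((3L/4-y)^+)^2$ vanishes after each enrollment and has drift at most one. So, given the past, the next enrollment occurs within time $sL^2$ with probability at most $16s$. Hence $R$ has exponential moments of all orders, bounded in terms of $T$. The bound on $H$ follows from the Cauchy--Schwarz inequality.

For $V$, follow the particles that have a path as in the statement. Let $\varphi(u,g)$ be the probability that a symmetric walk of rate $2\kappa$ started at $g\ge0$ avoids zero until time $u$. By the reflection principle, $\varphi$ is increasing and concave in $g$, and at most $Cg/\sqrt u$. Put $f=1+(\lambda-1)\varphi(TL^2-t,\cdot)$, and consider the product of $f(g)$ over the gaps $g$ between consecutive particles.

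When the particle between gaps $g$ and $g'$ jumps, the two factors move in opposite directions, so the mean change of $f(g)f(g')$ is at most $\frac12(f(g)\Delta f(g')+f(g')\Delta f(g))$. Removing a particle does not increase the product. Since $\partial_tf=-\kappa\Delta f$ and $\Delta f\le0$, the product is a supermartingale. It starts below $\exp(C\lambda|J|/(L\sqrt T))$ and ends above $\lambda^{V-1}$.
\end{proof}

\begin{lemma}\label{activity}
For any initial configuration of $\xi$ and any interval $b$ of length $L\ge1$,
$$ E\int_0^{L^2}\#\{\hbox{active particles in $b$ at time $t$}\}\,dt\le CL^2. $$
The same holds on a half-line with absorption at its end.
\end{lemma}
\begin{proof}
Give individual $x$ the weight $\exp(-\mathrm{dist}(x,b)/L)$. The particles of a given level cut the population into intervals. Let $Q\le CL^2$ be the sum of the squared weights of these intervals. Suppose that a particle lies between individuals of weights $w,w'$ and between intervals of weights $g,g'$. Its jump changes $Q$ on average by at least $w^2+w'^2+(w'-w)(g-g')$. The absolute values of the last term, summed over all particles, are bounded by a constant. So the drift of $Q$ is at least $c\,\#\{\hbox{active particles of this level in }b\}-C$, and it remains to integrate.
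\end{proof}

An interval is \emph{vacant} at level $i$ if it contains no particle of that level. We fix $\sigma=10^{-7}$.

\begin{lemma}\label{vacant}
Consider an open system on an interval $b$ of large length $L$ whose middle fifth is initially not vacant at level $i$. For $t\le\sigma L^2$, the probability that $b$ is vacant at level $i$ at time $t$ is at most $0.6$.
\end{lemma}
\begin{proof}
Start tracers at the four points that divide $b$ into fifths, and stop when one of them has moved by $L/100$. This happens by time $t$ with probability at most $0.004$. Reconstruct feature $i$ from the charges. Let $Y$ count the disagreeing pairs made of an individual between the first two tracers and an individual between the last two. In each of these two regions, the number of individuals in a given state is a martingale, and the regions never change together. So $Y$ is a martingale.

A nonempty sum of charges is nonzero with probability at least $1/2$, so $EY_0\ge\frac12(L/5)^2$. Also $Y\le1.21\,(L/5)^2$ until we stop. Hence the stopped value of $Y$ at time $t$ is positive with probability at least $0.41$, which proves the claim.
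\end{proof}

\section{Showing that new blockades are rare}

The results of this section rest on the fact that three independent Brownian motions never meet, and this is where we need $F\ge3$. Here $o(1)$ refers to the limit $L\to\infty$.

\begin{defin}
Let $W$ be an interval and $\tau\le TL^2$ a stopping time. A system is $n$-sparse in $W$ during $[t_0,\tau]$ if at most $n$ collisions occur in $W$ during this period, and one can tag at most $n$ particles, at stopping times, so that every particle active in $W$ during this period is tagged. Tags pass to descendants.
\end{defin}

We say that the system is \emph{sparse} if the required value of $n$ is tight as $L\to\infty$. This case reduces to the previous one by stopping the system and letting $n\to\infty$ last. We use two properties of $n$-sparse systems.
\begin{enumerate}
\item[(M)] With probability tending to one as $L\to\infty$ and then $\delta\to0$, no tagged particle moves by more than $\delta^{1/3}L$ within time $\delta L^2$.
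\item[(B)] As long as they are distinct and active in $W$, the tagged particles converge under diffusive scaling to independent Brownian motions.
\end{enumerate}
Property (M) holds because each particle is a symmetric walk run at rate at most one. For (B), let $X$ and $Y$ be tagged particles of different levels. The compensator of $|X-Y|$ grows at rate at least $2\kappa$ while they are active at the same site, so they spend an expected time $O(L)$ in this situation. A tagged particle that is active in $W$ therefore jumps at rate one, except during an expected time $O(L)$. Distinct particles are orthogonal martingales, and (B) follows from the martingale central limit theorem \cite[Theorem 7.1.4]{EK}.

A particle is \emph{$\delta$-steady} at time $t$ if $[t-\delta L^2,t]\subset[t_0,\tau]$ and, during this period, it has a path in $W$ that is always active or always frozen.

\begin{lemma}\label{triple}
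Fix $n$, $T$ and $\delta$. In an $n$-sparse system, consider the event that at some time three $\delta$-steady particles, at least two of them active, lie within distance $\delta'L$ of each other. Its probability tends to zero as $L\to\infty$ and then $\delta'\to0$.
\end{lemma}
\begin{proof}
Suppose the event occurs at time $t$, and let $s$ be a multiple of $\delta L^2/2$ in $[t-\delta L^2,t-\delta L^2/2]$. If one particle is frozen, we may take it in the blockade nearest to the first active particle among those that persist during $[s,t]$. The active particle has not crossed this blockade, and at most $n$ blockades break in $W$. So, at time $s$, this blockade is one of the $n+1$ nearest to it on one of its two sides.

There is thus a bounded number of choices for $s$ and, given the configuration at time $s$, for the triple. For each choice, (B) shows that the two differences of positions converge to a nondegenerate planar Brownian motion. The probability that such a motion comes within $2\delta'$ of the origin during $[\delta/2,\delta]$ tends to zero with $\delta'$, uniformly in its starting point.
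\end{proof}

The next lemma says that new blockades are built only from pieces of old ones.

\begin{lemma}\label{recycle}
Fix $\delta>0$. In a sparse system, the following holds with probability $1-o(1)$. Suppose that a blockade is created at a time $t\in[t_0+\delta L^2,\tau]$ at a site $x$ in the $\delta L$-core of $W$. Then, at some time $t^*\in(t-\delta L^2,t)$, at least two blockades lie within distance $\delta L$ of $x$, and each particle of the new blockade has an ancestor in one of these blockades.
\end{lemma}
\begin{proof}
Assume that the system is $n$-sparse. A tagged particle can become frozen in $W$ at most $n+1$ times, so there are at most $m=n(n+2)$ creations and breaks in $W$. Choose $\delta\gg\delta_0\gg\dots\gg\delta_{m+1}$ so that, with probability as close to one as we wish, (M) holds for each $\delta_k$, and the event of Lemma \ref{triple} with parameters $\delta_k/2$ and $2(n+3)\delta_{k+1}^{1/3}$ fails for each $k\le m$.

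For some $k\le m$, there is no creation or break in $W$ during $(t-\delta_kL^2,t-\delta_{k+1}L^2]$. Put $t^*=t-\delta_{k+1}L^2$ and $\omega=\delta_{k+1}^{1/3}L$, and let $B$ be the set of sites within distance $(n+3)\omega$ of $x$. At time $t^*$, all particles in $B$ are $\delta_k/2$-steady. There are at least three of them, because each particle of the new blockade has an ancestor within distance $\omega$ of $x$. Hence at most one of them is active.

In particular, some of these ancestors are frozen. Their descendants are active just before time $t$, so a break occurs within distance $\omega$ of $x$ during $(t^*,t)$. The particle causing this break has an ancestor at time $t^*$ within distance $\omega$ of the break. If that ancestor is frozen, we find an earlier break, and so on. After at most $n$ steps, we reach a break caused by the descendant of a particle $Y$ that is active in $B$ at time $t^*$.

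This descendant is annihilated, so $Y$ is not an ancestor of the new blockade, and all $F$ ancestors are frozen. Moreover, the particle annihilated with $Y$ has an ancestor in $B$ at time $t^*$. Therefore $B$ then contains two frozen particles of the level of $Y$, and so two blockades.
\end{proof}

\begin{lemma}\label{nocreation}
Fix $a,T,\gamma>0$. Consider an open system on an interval of length at most $aL$ whose occupied sites are initially at mutual distance at least $\gamma L$. With probability $1-o(1)$, no blockade is created in the $L$-core by time $TL^2$.
\end{lemma}
\begin{proof}
Let $W$ be the $L/2$-core, and tag the corresponding residents. By \eqref{count} and Lemma \ref{moments}, the system is sparse in $W$. We may thus assume that there are at most $m$ creations in $W$, for a fixed $m$. Take $\delta$ so small that $(m+1)\delta^{1/3}<\min(\gamma,1)/2$ and that (M) holds with probability close to one.

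No blockade is created in the $\delta^{1/3}L$-core of $W$ before time $\delta L^2$. Indeed, its $F$ particles would all descend from one site. That site would be an initial blockade, and one of its particles would have been annihilated when it broke. For a later creation, Lemma \ref{recycle} gives two earlier blockades within distance $\delta L$, at most one of which is initial. So there is an earlier creation within distance $\delta L$. Starting from a creation in the $L$-core, we obtain $m+1$ creations in $W$, a contradiction.
\end{proof}

Fix parameters $n_0$ and $\gamma$. An interval of length $L$ is \emph{good} if it contains at most $n_0$ particles and each of them is at distance at least $\gamma L$ from every other particle, of any level. Otherwise it is \emph{bad}.

\begin{lemma}\label{goodbox}
Let $b$ have length $L$, and consider an open system on its $L/5$-neighborhood. For every $\lambda>1$,
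$$ P(\hbox{no blockade during $[\sigma L^2/2,\sigma L^2]$, and $b$ is bad at time }\sigma L^2)\le C(\lambda)\lambda^{-n_0}+e(\gamma)+o(1), $$
where $e(\gamma)\to0$ as $\gamma\to0$.
\end{lemma}
\begin{proof}
Restart the system at time $\sigma L^2/2$, and let $W$ be the $L/10$-core. Without blockades, the final number of particles in $b$ is at most $V+H$, and Lemma \ref{moments} gives the first term. The same lemma shows that the system is sparse in $W$ from time $3\sigma L^2/4$ until a blockade appears. By (M), two particles that end in or near $b$ have been in $W$ during a final period $\delta L^2$. By (B), a given pair then ends within distance $\gamma L$ with probability at most $C\gamma/\sqrt\delta+o(1)$. This gives the second term.
\end{proof}

\section{The number of particles hitting a blockade}

Start coalescing Brownian motions from all points of $(0,\infty)$, with absorption at zero, and let $\mathcal N_T$ be the number of absorption times in $[1,T]$. We use the following result of \cite{FTZ}: for $0<p<1/2$, as $T\to\infty$,
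\begin{equation}\label{FTZ}
E(1-p)^{\mathcal N_T}=T^{-\beta(p)+o(1)},\qquad\beta(p)=\frac1{\pi^2}\arccos^2\Big(\frac{1-2p}{\sqrt2}\Big)-\frac1{16}.
\end{equation}
In the terms of that paper, the absorption times form a Pfaffian point process \cite[Theorem 9]{FTZ}. In the variable $\frac12\log t$, its kernel is the translation invariant one built from the density $\pi^{-1}\mathrm{sech}$, and \eqref{FTZ} is \cite[Theorem 1]{FTZ} for this kernel. Note that $\theta(q)=2\beta(1/q)$. We need a version of \eqref{FTZ} for charged particles with arbitrary starting points.

\begin{lemma}\label{hits}
Fix $z\in(0,1)$ with $p=(1-z)(1-1/q)<1/2$. Take a finite subset of $[1,\sqrt T\log T]$ that meets every subinterval of length $\log^3T$, and give its points independent uniform nonzero charges. Run coalescing Brownian motions from these points, adding the charges at each coalescence. Let $G$ be the number of absorptions with nonzero charge by time $T$. Then, uniformly in the subset,
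$$ Ez^G=T^{-\beta(p)+o(1)}\quad\hbox{as }T\to\infty. $$
\end{lemma}
\begin{proof}
Embed the motions in the system started from all points. Each absorption collects an interval of starting points, and we call the ends of these intervals \emph{cut points}. For disjoint intervals $[x_k,y_k]$,
$$ P(\hbox{each $[x_k,y_k]$ contains a cut point})\le\prod_k(1-x_k/y_k). $$
To see this, evaluate the product along the motions started at the $x_k$ and $y_k$, and freeze each factor when it reaches $0$ or $1$. The product is concave in the position of each distinct motion, so it is a supermartingale, and it converges to the indicator of the event. Consequently, the factorial moment measures of the cut points are bounded by the powers of $dx/x$.

Call an absorption \emph{regular} if it occurs during $[1,T]$ and its interval lies in $[1,\sqrt T\log T]$ and has length at least $\log^4T$. Let $Y$ count the other absorptions by time $T$ that occur after time one or whose interval meets $[1,\infty)$. A sum of $n$ charges is nonzero with probability $(1-1/q)(1-(1-q)^{-n})$. Given the motions, different absorptions have independent charges, so
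\begin{equation}\label{sandwich}
z^Y(1-p-o(1))^{\mathcal N_T}\le E(z^G\mid\hbox{motions})\le(1-p+o(1))^{\mathcal N_T-Y}.
\end{equation}

Fix $\delta>0$ and $m=\lceil2/\delta\rceil$. The probability that $2m$ of the intervals beyond $T^\delta$ are shorter than $\log^4T$ is at most $(T^{-\delta}\log^4T)^m$, by the factorial moment bound. The probability that the motion from $T^\delta$ is absorbed by time one, or the motion from $\sqrt T\log T$ by time $T$, decays faster than any power of $T$. So, on an event $\Omega$ of probability at least $1-1/T$,
$$ Y\le Y_0+Y_1+2m+1, $$
where $Y_0$ counts the distinct motions from $(0,1]$ alive at time one, and $Y_1$ counts the cut points in $[1,T^\delta]$. The proof of the bound on $V$ in Lemma \ref{moments} shows that $Y_0$ has all exponential moments, while $E\lambda^{Y_1}\le T^{\delta(\lambda-1)}$. Thus $E(\lambda^Y;\Omega)\le C(\lambda,\delta)\,T^{\delta\lambda^2}$ for all $\lambda>1$.

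For a random variable $X\in[0,1]$, a number $w\in(0,1)$ and $r>1$, H\"older's inequality gives
\begin{align*}
E(Xw^{-Y};\Omega)&\le(EX)^{1/r}\,E(w^{-rY/(r-1)};\Omega)^{1-1/r},\\
E(X;\Omega)&\le E(Xw^Y)^{1/r}\,E(w^{-Y/(r-1)};\Omega)^{1-1/r}.
\end{align*}
Apply these to the two sides of \eqref{sandwich}, and use \eqref{FTZ}, the continuity of $\beta$ and the fact that $\beta<1$. The lemma follows by letting $T\to\infty$, then $\delta\to0$, then $r\to1$.
\end{proof}

\section{Extinction of the particles}

In this section we prove Theorem \ref{thm}(a). Since $4F\beta(1/q)>1$, we can fix $A>1$ and $\alpha\in(0,1/2)$ such that
\begin{equation}\label{choice}
4F\,\beta\big((1-1/A)/q\big)>1+3\alpha.
\end{equation}
The other constants are chosen in the following order: a large integer $K$, a large $n_0$, a small $\gamma$, and a large lower bound on $L$. We put
$$ \Lambda=(2A)^{20Kn_0},\qquad\ep=\Lambda^{-1000},\qquad
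\psi(n)=\begin{cases}\ep&\hbox{if }n\le2,\\ \ep^{1+n/100}&\hbox{if }n\ge3.\end{cases} $$
Since $\lambda$ is arbitrary in Lemma \ref{goodbox}, we may assume that the bound in that lemma is at most $\ep^4/2$.

At scale $L$, the \emph{boxes} are the intervals $[kL,(k+1)L)$. An interval $I$ made of consecutive boxes is a \emph{chain} if its first and last boxes are bad and it does not contain ten consecutive good boxes. We write $I^+$ for $I$ enlarged by two boxes on each side, and $N(I)$ for the number of particles in $I$.

\begin{defin}
A pattern is a finite family of intervals $I_j$, made of $n_j$ boxes, and of boxes $b_1,\dots,b_v$ with levels $i_1,\dots,i_v$, any two members being separated by at least ten boxes. Its value and its weight are respectively
$$ \prod_j\ind\{I_j\hbox{ is a chain}\}\,A^{N(I_j^+)}\prod_k\ind\{b_k\hbox{ is vacant at level }i_k\}
\qquad\hbox{and}\qquad(3/4)^v\prod_j\psi(n_j). $$
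A random configuration is $L$-dilute if the expected value of every pattern is at most its weight.
\end{defin}

\begin{propo}\label{renorm}
If $\xi_t$ is $L$-dilute, then $\xi_{t+\sigma K^2L^2}$ is $KL$-dilute.
\end{propo}

We take $t=0$ and write $L'=KL$ and $t'=\sigma L'^2$. \emph{Small} boxes have length $L$ and are observed at time zero. \emph{Large} boxes have length $L'$ and are observed at time $t'$. Numbers of particles at these two times are denoted by $N$ and $N'$.

In the next two lemmas, $I$ is an interval of $n$ large boxes and $J$ is its enlargement by four large boxes on each side. We consider an open system on $J$ with a fixed initial configuration. The bad small boxes in $J$ form chains $I_1,\dots,I_d$, separated by at least ten good boxes.

\begin{lemma}\label{crude}
Let $S$ be a set of nonadjacent large boxes of $I$, and let $f$ be the number of those whose $L'/4$-neighborhood meets no $I_j$. Then
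$$ E\big(\ind\{\hbox{all boxes of $S$ are bad}\}\,A^{N'(I^+)}\big)\le CA^{9Kn_0n}\,\ep^{2f}\prod_jA^{N(I_j)}. $$
\end{lemma}
\begin{proof}
By \eqref{count} for the $L'$-core, $N'(I^+)\le\sum_jN(I_j)+9Kn_0n+H$. By Lemmas \ref{nocreation} and \ref{goodbox}, each of the $f$ boxes is bad with probability at most $\ep^4$, in any open system on its $L'/4$-neighborhood. By Lemma \ref{product}, they are all bad with probability at most $\ep^{4f}$. We conclude with Lemma \ref{moments} and the Cauchy--Schwarz inequality.
\end{proof}

A short chain has order $K$ possible positions in a large box, so we need to gain more than a factor $K$ when there is only one such chain. This is where the value of $\theta$ enters. The initial configuration is \emph{poor} if, at some level, $J$ contains $\log^2K$ consecutive vacant small boxes.

\begin{lemma}\label{erosion}
Suppose that $n\le2$ and $d=1$, and that $I_1$ has at most two boxes and meets the $L'/4$-neighborhood of the first box $b$ of $I$. Then, with $C$ independent of $K$, $n_0$ and $\gamma$,
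$$ E\big(\ind\{b\hbox{ is bad}\}\,A^{N'(I^+)-N(I_1^+)}\big)\le K^{-1-\alpha}+C\,\ind\{\hbox{poor}\}. $$
\end{lemma}
\begin{proof}
Let $W$ be the $L'$-core of $J$, and let $Z$ and $Z'$ be the neighborhoods of $I_1$ of radii $L$ and $3L$. \emph{Mark} the particles initially in $I_1^+$, and all their descendants.

\smallskip\noindent\emph{Step 1: negligible events.}
By \eqref{count} and Lemma \ref{moments}, the event that at least $D$ collisions occur in $W$ contributes at most $\Lambda A^{-D}$ to the expectation. Fix $D$ so that this is less than $K^{-3}$. Let $\tau$ be the minimum of $t'$ and the time of the $D$th collision in $W$. Similarly, an event of probability $p$ contributes at most $\Lambda\sqrt p$, which is less than $K^{-3}$ when $p\le\ep^4$.

\smallskip\noindent\emph{Step 2: the blockades.}
We claim that, with probability $1-o(1)$, the following holds until time $\tau$.
\begin{enumerate}
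\item[(i)] All blockades in $W$ lie in $Z$ and consist of marked particles.
\item[(ii)] Once some level has no marked particle in $Z'$, there is never again a blockade in $W$.
\end{enumerate}
The blockades lie in $Z$ by Lemma \ref{nocreation}, applied on both sides of $I_1$. Fix a small $s>0$. Except with probability $O(s)$, no marked particle leaves $Z'$ and no unmarked particle enters $Z$ by time $2sL^2$. This follows by considering the extreme particles of each level, as in the proof of Lemma \ref{moments}.

On this event, the system is sparse in $W$ during $[sL^2,\tau]$. Indeed, it suffices to tag the initial unmarked particles, the admitted particles, the particles released by breaks in $W$, and the particles at time $sL^2$ with a path from time zero that has never been frozen. Their number is tight by Lemma \ref{moments}.

The first unmarked particle to become frozen in $W$ would belong to a newly created blockade. By Lemma \ref{recycle}, it would have an ancestor frozen in $W$, and this ancestor would be unmarked. This proves (i).

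For (ii), suppose that level $i$ has no marked particle in $Z'$ at time $u$. By (i), there is no blockade in $W$ at that time. If $u<sL^2$, level $i$ has no marked particle at all, and (ii) follows from (i). Otherwise, the next creation requires a marked particle to travel from outside $Z'$ to $Z$. By (M), this takes more than $\delta L^2$ for some small $\delta$. There is no blockade in $W$ in the meantime, which contradicts Lemma \ref{recycle}. The claim follows by letting $s$ and $\delta$ tend to zero.

\smallskip\noindent\emph{Step 3: counting the particles.}
If the situation in (ii) arises by time $t'/2$, then Lemma \ref{goodbox} applies to $b$, and Step 1 shows that this case is negligible. It remains to consider the event $\mathcal E$ that $\tau=t'$, that (i) holds, and that each level has a marked particle in $Z'$ at all times up to $t'/2$.

Let $X$ count the annihilations between a marked and an unmarked particle. At most $N(I_1^+)-X$ marked particles remain at time $t'$. By (i), the number of unmarked particles in $I^+$ is at most $V+H$, where $V$ and $H$ now refer to the open system on $W$ and its $L'$-core. By Lemma \ref{moments}, for every $r>1$ the contribution of $\mathcal E$ is at most
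\begin{equation}\label{holder}
E(A^{V+H-X};\mathcal E)\le C(r)\,E(A^{-X};\mathcal E)^{1/r},
\end{equation}
where $C(r)$ does not depend on $K$, $n_0$ or $\gamma$. This proves the lemma for poor configurations.

\smallskip\noindent\emph{Step 4: erosion.}
Assume that the configuration is not poor. Decide the collisions between unmarked particles by charges. Decide the successive collisions between a marked and an unmarked particle by an independent sequence of coins, each giving annihilation with probability $1/(q-1)$.

Let $T=K^2/\log^4K$. At each level, start a tracer from every unmarked particle to the right of $I_1$ that is within distance $L\sqrt T\log T$ of the left end of $Z'$. These tracers follow only the unmarked particles coming from the right, and they are absorbed at the left end of $Z'$. Do the same on the other side, which gives $2F$ families of tracers. Each tracer carries the initial charge of its particle, and charges add up when tracers coalesce. Let $G$ be the total number of absorptions with nonzero charge by time $TL^2\le t'/2$.

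After one of the conditions of Step 2 or of $\mathcal E$ fails, or a tracer leaves $W$, let the families continue as independent systems of coalescing walks. The proof of (B) is unaffected by conditioning on the charges and coins. Hence, along any sequence on which the rescaled starting points converge, the families converge to independent systems of coalescing Brownian motions, independent of the charges and coins. Each family satisfies the hypothesis of Lemma \ref{hits}. Also, except with probability $K^{-10}+o(1)$, no tracer leaves $W$ and no outermost tracer is absorbed by time $TL^2$.

Outside this exceptional event and on $\mathcal E$, there are at least $G$ collisions between marked and unmarked particles. Indeed, consider a tracer absorbed with nonzero charge. If none of the particles it has followed had collided with a marked particle, it would still carry an unmarked particle. That particle would have crossed a marked particle of its level in $Z'$, which is impossible. Different absorptions give different collisions.

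So $X$ is at least the number of annihilations among the first $G$ coins. Lemma \ref{hits} with $z=1-(1-1/A)/(q-1)$, together with \eqref{choice}, yields
$$ E(A^{-X};\mathcal E)\le K^{-1-3\alpha} $$
for large $K$ and then large $L$. Taking $r$ close to one in \eqref{holder} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{renorm}]
Fix a pattern at scale $L'$, enlarge each member by four large boxes on each side, and apply Lemma \ref{product} given $\xi_0$. We bound each supremum by a nonnegative combination of values of patterns at scale $L$ lying in the enlarged member $J$. Patterns in different enlarged members combine into a pattern, and values and weights are multiplicative. It therefore suffices to show that each combination has total weight at most the weight of the member.

For a box $b$ with level $i$, Lemma \ref{vacant} bounds the supremum by $0.6$ plus the indicator that the middle fifth of $b$ is vacant at level $i$. The total weight is at most $0.6+(3/4)^{K/60}\le3/4$.

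Now let $I$ have $n\ge3$ boxes. If $I$ is a chain, a greedy choice gives a set $S$ of at least $\max(2,n/11)\ge1+n/22$ nonadjacent bad boxes. Apply Lemma \ref{crude}, and sum over the at most $2^n$ sets $S$ and the at most $2^{9Kn}$ families $I_1,\dots,I_d$. A chain of $n_j$ small boxes meets the $L'/4$-neighborhoods of at most $1+2n_j/K$ boxes of $S$. For $K\ge200$, this gives $\ep^{2f}\prod_j\psi(n_j)\le\ep^{|S|}$. The total weight is thus at most
$$ \Lambda^n\,\ep^{1+n/22}\le\psi(n). $$

Finally, let $n\le2$, and let $S$ consist of the first box of $I$. By Lemma \ref{crude}, the families with $f=1$, $d\ge2$ or $n_1\ge3$ have total weight at most $\Lambda^2\ep^{1.03}\le\ep/2$. At most $4K$ families remain, and Lemma \ref{erosion} applies to them. In a poor configuration, we can select $\frac1{20}\log^2K$ boxes of the vacant run that are separated by ten boxes from each other and from $I_1$. There are at most $10KF$ choices for the run and its level. So these families have total weight at most
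$$ 4K\ep\,\big(K^{-1-\alpha}+10CKF\,(3/4)^{(\log^2K)/20}\big)\le\ep/2 $$
when $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(a)]
Let $L_0=\ell\lceil1/\rho\rceil$, which is large when $\rho$ is small. We check that $\xi_0$ is $L_0$-dilute. The members of a pattern give independent factors. A box is vacant at a given level with probability at most $1/e$. The number of particles in a box is binomial with mean at most $2F$, so the box is bad with probability at most $C(\lambda)\lambda^{-n_0}+C(\gamma+\rho)$. We may assume that $n_0$, $\gamma$ and $\rho_0$ are chosen so that this is at most $\ep^4$. Nonadjacent boxes are bad independently. With $S$ as in the previous proof, the Cauchy--Schwarz inequality bounds the expected factor of an interval of $n$ boxes by $C^n\ep^{2\min|S|}\le\psi(n)$.

By Proposition \ref{renorm}, the configuration is $L_k$-dilute, with $L_k=K^kL_0$, at some time $t_k\le L_k^2$. The expected number of particles in a box is then at most $n_0+\ep/\log A$. The density of particles is nonincreasing in time, so it is $O(t^{-1/2})$. The law of $\xi_t$ is $\ell$-periodic, and $\eta_t(x)\ne\eta_t(y)$ requires a particle between $x$ and $y$. This proves the result.
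\end{proof}

\section{Survival of the blockades}

In this section we prove Theorem \ref{thm}(b). We fix $\rho$ and assume $F\theta(q)<1/2$, which implies $F<q$. Put $z=1-1/(q-1)$. A \emph{wall} is an initial blockade that has not yet been broken.

The \emph{half-line system} is the system on $\{1,2,\dots\}$ in which particles that jump to zero are removed. Each of them breaks the wall at zero independently with probability $1-z$. Until the break, this system coincides with $\xi$ started with a blockade at zero and nothing to its left. Let $h(t)$ be the probability that the wall at zero is unbroken at time $t$, and let $P_t$ be the law conditioned on this event. In the full system, the two sides of a wall evolve independently, so the walls have density $\rho^Fh(t)^2/\ell$ at time $t$.

The first lemma uses the weights of Lanchier and Scarlatos \cite{LSca}.

\begin{lemma}\label{weight}
Either the model fixates and does not cluster, or $h(t)^2\le C\rho^{-F}\ell/\sqrt t$ for all $t\ge1$.
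\end{lemma}
\begin{proof}
Suppose that, with positive probability, some site is a blockade at all large times. Then the model does not cluster. By ergodicity, there are infinitely many such sites in both directions. The finitely many particles trapped between two of them are bounded martingales, so they jump finitely often, and the model fixates.

Otherwise, let $d_A(t)$ and $d_B(t)$ be the densities of active particles and of blockades. Every blockade eventually breaks, and the expected number of breaks per site is finite, so $d_B(t)\to0$. A hit removes one active particle and, with probability $1/(q-1)$, turns a blockade into $F-1$ active particles. On average, it leaves $(q-F)d_B-d_A$ unchanged. Other collisions and creations increase this quantity. It is therefore nondecreasing, and so never positive. By Lemma \ref{activity},
$$ (q-F)\,t\,\rho^Fh(t)^2/\ell\le\int_0^t(q-F)\,d_B(s)\,ds\le\int_0^td_A(s)\,ds\le C\sqrt t, $$
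as claimed.
\end{proof}

The next two lemmas control the particles near a surviving wall. Let $L_k=2^k\ell$ and $t_k=L_k^2$. Let $\Phi_k(t)$ be the sum of $e^{-u/L_k}$ over the positions $u$ of the active particles of the half-line system. Jumps give $\Phi_k$ a drift of at most $\Phi_k/L_k^2$. A hit at $u\ge0$ decreases it on average by at least $e^{-u/L_k}(q-F)/(q-1)$, and other collisions and creations only decrease it. Hence, from any configuration and for $t\le4t_k$,
\begin{equation}\label{drift}
E\,\Phi_k(t)+E\sum_{\hbox{\scriptsize hits by time $t$}}e^{-u/L_k}\le C\,\Phi_k(0),
\end{equation}
where $u$ denotes the site of the hit. By Jensen's inequality, the wall at zero survives this period with probability at least $\exp(-C\Phi_k(0))$.

\begin{lemma}\label{tight}
There is $c>0$ such that $h(t_0)\ge c$ and $h(t_{k+1})\ge c\,h(t_k)$ for all $k$ and $\ell$. Moreover, $\Phi_k(t_k)$ is tight under $P_{t_k}$, uniformly in $k$ and $\ell$.
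\end{lemma}
\begin{proof}
Write $\Phi=\Phi_{k+1}$ and $L=L_{k+1}$. Summing Lemma \ref{activity} over intervals of length $\sqrt s$ gives $E\int_0^s\Phi\,dt\le CL\sqrt s$ for $1\le s\le L^2$. This also holds for $s<1$, since $\Phi\le FL$. So, for large $R$ and from any configuration, $\Phi$ falls below $R$ within time $(2CL/R)^2$ with probability at least $1/2$. Let $\tau$ be the first time after $t_k$ at which $\Phi\le R$. By the Markov property, $P(\tau>t_{k+1}\mid\xi_{t_k})\le e^{-cR^2}$.

Put $y_k=\log(h(t_k)/h(t_{k+1}))$, and take $R=C(1+\sqrt{y_k})$ so that $e^{-cR^2}\le e^{-y_k}/2$. Given survival until $t_k$, with probability at least $e^{-y_k}/2$ we have $\tau\le t_{k+1}$ and the wall survives until $\tau$. It then survives until $t_{k+2}$ with probability at least $e^{-CR}$. Thus $y_{k+1}\le C(1+\sqrt{y_k})$. Since $\Phi_1(0)\le2F$, the probability $h(t_1)$ is bounded below, and the first statement follows.

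Finally, applying \eqref{drift} from time $\tau$, we get for all large $R$ and all $R'$
$$ P_{t_{k+1}}(\Phi(t_{k+1})>R')\le C\,(e^{-cR^2}+R/R'), $$
which proves tightness.
\end{proof}

\begin{lemma}\label{rich}
Let $K=2^j$. Under $P_{t_k}$, the probability that every subinterval of $(0,K^2L_k]$ of length $L_k\log^3K$ contains a particle of each level at time $t_k$ tends to one as $j\to\infty$, uniformly in $\ell$ and in $k\in\{j,2j,\dots\}$.
\end{lemma}
\begin{proof}
At time $t_k$, use boxes of length $L_k/\sqrt\sigma$. With $c$ as in Lemma \ref{tight}, take $n_1=O(j)$ such that $c^{-j-1}(0.7)^n\le(3/4)^n$ for $n\ge n_1$. We claim that, under $P_{t_k}$, any $n\ge n_1$ nonadjacent boxes are all vacant at a given level with probability at most $(3/4)^n$.

Assume this at time $t_{k-j}$. For large $j$, the middle fifth of a new box contains $K/11\ge n_1$ nonadjacent old boxes. So any $m$ of the middle fifths are all vacant with probability at most $(0.1)^m$. When $k=j$, the same bound holds at time zero, by independence. By Lemmas \ref{product} and \ref{vacant}, the $n$ boxes are all vacant at time $t_k$ with probability at most $(0.6+0.1)^n$. Conditioning on survival until $t_k$ multiplies this by at most $c^{-j-1}$, which proves the claim. The lemma follows by a union bound over runs of $\log^2K$ boxes.
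\end{proof}

We now describe the renewal structure. The walls cut the half-line into \emph{domains}. For $x\in\ell\Z$ with $x>0$, let $Q_x$ be the law of the system on $(0,x)$ with both ends treated like the wall at zero. For an event $\mathcal E$ that depends on the history of $(0,x)$ up to time $t$,
\begin{equation}\label{renewal}
\begin{aligned}
&P_t(\hbox{the first domain is $(0,x)$},\ \mathcal E)\\
&\qquad=\rho^F\,Q_x(\hbox{at time $t$ both ends are unbroken and no wall lies between them},\ \mathcal E).
\end{aligned}
\end{equation}
Indeed, the wall at $x$ survives the hits from its right independently with probability $h(t)$, which cancels the conditioning. For the same reason, the domains are independent and identically distributed under $P_t$. Their mean length is the inverse of the density of the walls.

Call a domain \emph{quiet} if it contains no active particle, and let $a(t)$ be the $P_t$-probability that the first domain is not quiet at time $t$. Under $Q_x$, a quiet domain never changes again. By \eqref{renewal}, the probability that the first domain is quiet and has a given length is nondecreasing in $t$. In particular, $a(t)$ is nonincreasing.

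Suppose now that, at time $t_k$, a domain has length at most $ML_k$ and contains at most $R$ particles. Under $Q_x$, each particle makes on average at most $M^2L_k^2$ further jumps. So there is $j'=j'(M,R)$ such that the domain is quiet at time $t_{k+j'}$ with probability at least $1/2$. Given the motion, both ends survive with probability at least $z^R$. Therefore
\begin{equation}\label{drop}
\begin{aligned}
&P_{t_k}(\hbox{the first domain is not quiet, has length $\le ML_k$ and has $\le R$ particles})\\
&\qquad\le2z^{-R}\,\big(a(t_k)-a(t_{k+j'})\big).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm}(b)]
Suppose that the conclusion fails along a sequence $\ell\to\infty$. Passing to a subsequence, we may assume that $h(t_k)\to h_k$ and $a(t_k)\to a_k$ for every $k$. By Lemmas \ref{weight} and \ref{tight},
\begin{equation}\label{decay}
0<h_k\le C\,2^{-k/2}.
\end{equation}
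The sequence $a_k$ decreases to a limit $a$. We contradict \eqref{decay} whether or not $a=0$.

\smallskip\noindent\emph{Case 1: $a=0$.}
Fix $m$, and choose $k_1$ with $a_{k_1}<m^{-2}$. The mean length of a domain at time $t_{k_1}$ is $O(\ell)$. So there is $M$ such that, for large $\ell$, a domain is quiet and shorter than $M\ell$ with probability at least $1-2m^{-2}$, at time $t_{k_1}$ and hence at all later times. For large $k$, the first $m$ domains are therefore quiet and contained in $(0,L_k]$ with $P_{t_k}$-probability at least $1-2/m$.

On this event, the wall at zero cannot be hit before the $m$ walls that close these domains have been hit. By \eqref{drift}, this happens by time $t_{k+1}$ with conditional probability at most $C\Phi_k(t_k)/m$. Since $\Phi_k(t_k)$ is tight and $m$ is arbitrary, $h_{k+1}/h_k\to1$. This contradicts \eqref{decay}.

\smallskip\noindent\emph{Case 2: $a>0$.}
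Choose $R$ with $P_{t_k}(\Phi_k(t_k)>R)\le a/4$ for all $k$ and $\ell$. Fix a large $K=2^j$, let $k$ be a multiple of $j$, and put $W=(0,K^2L_k]$. Apply Lemma \ref{nocreation} with $L=\ell$ on a neighborhood of $W$. For fixed $k$, with probability tending to one as $\ell\to\infty$, no blockade is created in $W$ before time $t_{k+j}$ while the wall at zero stands. This remains true under $P_{t_k}$, because $h_k>0$.

The number of particles in the first domain, when this domain lies in $W$, is then tight by Lemma \ref{tight}. Since $a_k$ converges, \eqref{drop} shows that the probability that the first domain lies in $W$ and is not quiet tends to zero as $\ell\to\infty$ and then $k\to\infty$. Consequently, for large $k$ and then large $\ell$, the following all hold at time $t_k$ with $P_{t_k}$-probability at least $a/2$:
\begin{itemize}
\item there is no blockade in $W$;
\item $\Phi_k(t_k)\le R$, so that $(0,L_k)$ contains at most $eR$ particles;
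\item the event of Lemma \ref{rich} occurs.
\end{itemize}

Start from such a configuration with fresh charges, and put $T=K^2$. Start tracers from the particles in $[L_k,L_k\sqrt T\log T]$, with absorption at zero. Let $G$ count the absorptions with nonzero total initial charge within time $TL_k^2$. Unless an outermost tracer is absorbed, the wall at zero is hit at most $G+eR$ times during $[t_k,t_{k+j}]$.

The system is sparse in $W$ by \eqref{count} and Lemma \ref{moments}. As in Step 4 of Lemma \ref{erosion}, let the tracers continue as coalescing walks after time $t_{k+j}$, or after a blockade is created in $W$, a tracer leaves $W$ to the right, or the wall breaks. By (B), the $F$ families of tracers converge to independent systems of coalescing Brownian motions, independent of the charges and of the coins at the wall. In the limit, a tracer leaves $W$ to the right or an outermost tracer is absorbed with probability at most $K^{-10}$. Lemma \ref{hits} with $p=1/q$ now gives
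$$ \frac{h_{k+j}}{h_k}\ \ge\ \frac a2\,\Big(z^{eR}\,K^{-F\theta(q)-o(1)}-K^{-10}\Big) $$
for all large multiples $k$ of $j$, where $o(1)$ refers to $K\to\infty$. The constants $a$ and $R$ do not depend on $K$, and $F\theta(q)<1/2$. We can therefore choose $K$ so that the right-hand side exceeds $2K^{-1/2}$. Iterating this bound contradicts \eqref{decay} and completes the proof.
\end{proof}

\end{document}
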